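\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\fM{\mathfrak M}
\def\cD{\mathcal D}
\def\cL{\mathcal L}
\def\la{\lambda}
\def\La{\Lambda}
\def\om{\omega}
\def\ga{\gamma}
\def\eps{\varepsilon}
\def\lc{\lesssim}
\def\gc{\gtrsim}
\def\lx{\lessapprox}

\begin{document}
\title[Critical exponents for tilted maximal functions]
{Critical exponents for perturbed Nevo--Thangavelu maximal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=\R^d\times\R^m$ be a two-step nilpotent Lie group, and let $\fM$ be the maximal operator generated by the automorphic dilates of a positively curved convex hypersurface in a tilted $d$-plane. We attach to the group and the tilt a rational number $\kappa$, a {\L}ojasiewicz exponent at infinity, and show that $(\kappa+1)/\kappa$ is the critical Lebesgue exponent of $\fM$ whenever $2\le\kappa\le d-2$. This covers the entire low-rank regime. For $d\ge3$ we also find the exact range of $p$, for every tilt, when $m=1$ and when $G$ is a M\'etivier group.
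\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a simply connected two-step nilpotent Lie group. In exponential coordinates $G=\R^d\times\R^m$, with multiplication
\[
(x,u)\cdot(y,v)=(x+y,\,u+v+x^\intercal\vec Jy),\qquad
x^\intercal\vec Jy=(x^\intercal J_iy)_{i=1}^m,
\]
where the $J_i$ are skew-symmetric. Fix a linear map $\La:\R^d\to\R^m$, the tilt, and a bounded open convex set containing $0$ whose boundary $\Sigma$ is smooth with nowhere vanishing Gaussian curvature. With $\mu$ the normalized surface measure of $\Sigma$, put
\[
A_tf(x,u)=\int_\Sigma f(x-t\om,\,u-t^2\La\om-tx^\intercal\vec J\om)\,d\mu(\om),
\qquad \fM f=\sup_{t>0}|A_tf|.
\]
We write $\fM_I$ when $t$ is restricted to a compact interval $I\subset(0,\infty)$.

Nevo and Thangavelu \cite{NeT} introduced $\fM$ on the Heisenberg groups, with $\La=0$. For $\La=0$ and $d\ge3$ it is bounded on $L^p$ exactly when $p>\frac d{d-1}$. This is due to M\"uller and Seeger \cite{MS} for M\'etivier groups, independently to Narayanan and Thangavelu \cite{NaT} for Heisenberg groups, and to Ryu and Seeger \cite{RS23} in general. For spheres, the same range was obtained for all tilts on Heisenberg groups, by means of decoupling \cite{ACPS}, and for small tilts on M\'etivier groups \cite{RSS}.

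On other groups a tilt can shrink the range. For $\theta\in\R^m$ let
\[
J^\theta=\sum_{i=1}^m\theta_iJ_i,\qquad \la^\theta=\La^\intercal\theta,\qquad
S^\theta=\begin{pmatrix}J^\theta\\(\la^\theta)^\intercal\end{pmatrix}.
\]
Let $r(\theta)$ be the rank of $S^\theta$ and $s_1(\theta)\ge\dots\ge s_d(\theta)$ its singular values. We assume $\La\ne0$ throughout, and set $r=\min\{r(\theta):\la^\theta\ne0\}$.

\begin{thm}[\cite{RS26}, \cite{Ryu}]\label{thm:known}
(i) If $r=1$, then $\fM$ is unbounded on $L^p$ for all $p<\infty$. If $2\le r\le d-1$, it is unbounded for $p\le\frac{r+1}r$.

(ii) Let $2\le r\le d-2$. If
\begin{equation}\label{loj}
s_1(\theta)\cdots s_r(\theta)\gc|\la^\theta|^r,\qquad\theta\in\R^m,
\end{equation}
which always holds for $m\le2$, then $\fM$ is bounded for $p>\frac{r+1}r$. Otherwise there is $p_\circ>\frac{r+1}r$ such that $\fM$ is unbounded for $p<p_\circ$.
\end{thm}

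Part (i) is due to Ryu and Seeger. Part (ii) is the main result of Ryu \cite{Ryu}, where \eqref{loj} is expressed by saying that a certain {\L}ojasiewicz exponent equals $2r$. These papers raise three problems. The first is to find the optimal $p_\circ$ \cite[Remark (e)]{Ryu}; no upper bound is proved there when \eqref{loj} fails. The second is the conjecture that $p>\frac d{d-1}$ suffices when $m=1$ and $r\ge d-1$ \cite[Remark (b)]{Ryu}. The third is to treat large tilts on M\'etivier groups \cite[Remark (e)]{RS26}. We solve all three.

\subsection*{Main results}
Define
\[
\cD(\theta)=\det\big(I+(S^\theta)^\intercal S^\theta\big)^{1/2}\sim\prod_{i=1}^d(1+s_i(\theta)).
\]
The infimum of $\cD^2$ over $\{|\la^\theta|=s\}$ is a semi-algebraic function of $s$, and so has a Puiseux expansion at infinity (see \cite{BCR}). Hence there is a rational number $\kappa=\kappa(G,\La)$ with
\begin{equation}\label{kappa}
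\inf\{\cD(\theta):|\la^\theta|=s\}\sim s^\kappa,\qquad s\ge1.
\end{equation}
If $r\ge2$, then $2\le\kappa\le r$, and $\kappa=r$ exactly when \eqref{loj} holds (Lemma \ref{lem:kappa}). In particular, the following theorem applies whenever $2\le r\le d-2$.

\begin{thm}\label{thm:low}
Assume $r\ge2$ and $\kappa\le d-2$. Then $\fM$ is bounded on $L^p(G)$ for $p>\frac{\kappa+1}\kappa$ and unbounded for $p<\frac{\kappa+1}\kappa$. If $\kappa<d-2$, then $\fM_I$ is of restricted weak type at $p=\frac{\kappa+1}\kappa$.
\end{thm}

The second theorem has no upper restriction on the rank.

\begin{thm}\label{thm:high}
Assume $d\ge3$, $r\ge2$, and one of the following.
\begin{itemize}
\item[(A)] All nonzero matrices $J^\theta$ have the same kernel.
\item[(B)] $r(\theta)=d$ for all $\theta\ne0$.
\end{itemize}
Then $\fM$ is bounded on $L^p(G)$ if and only if $p>\max\{\frac{r+1}r,\frac d{d-1}\}$.
\end{thm}

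Condition (A) says that $G$ is the direct product of a M\'etivier group and an abelian group, and it is automatic for $m=1$. Together with Theorem \ref{thm:known}(i), this settles the case $m=1$, $d\ge3$. On a M\'etivier group with $d\ge3$ the range is $p>\frac d{d-1}$ for every tilt.

In the cases not covered so far we have the following bounds.

\begin{thm}\label{thm:rest}
Assume $d\ge3$, $r\ge2$ and $\kappa>d-2$. Then $\fM$ is bounded on $L^p(G)$ for $p>\frac{d-1}{d-2}$ if $d\ge4$, and for $p>\frac85$ if $d=3$. It is unbounded for $p<\frac{\kappa+1}\kappa$ and for $p\le\frac d{d-1}$.
\end{thm}

\subsection*{Remarks}\hfill

(a) The optimal $p_\circ$ in Theorem \ref{thm:known} is $\frac{\kappa+1}\kappa$. It does not depend on $\Sigma$ and is at most $\frac32$. The restricted weak type bound was known for $m=1$ \cite{Ryu}.

(b) The number $\kappa$ need not be an integer. For $m\ge3$ and $d\ge m+3$, Section \ref{sec:nec} gives examples with $r=5$ and critical exponent $\frac{4m-2}{3m-1}$.

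(c) It was conjectured in \cite[Remark (e)]{RS26} that the range $p>\frac d{d-1}$ is stable under small tilts whenever $r\ge d-1$. Theorem \ref{thm:high} confirms this under (A) or (B), but it is false in general. Our example with $m=3$, $d=6$ has $r=d-1$ and critical exponent $\frac54>\frac65$, however small the tilt.

(d) It is natural to ask whether the critical exponent is $\max\{\frac{\kappa+1}\kappa,\frac d{d-1}\}$ whenever $d\ge3$ and $r\ge2$. We do not prove this when $\kappa>d-2$ and both (A) and (B) fail. Nor do we decide the strong type bound at $p=\frac{\kappa+1}\kappa$ when $\kappa<r$.

\subsection*{Outline of the paper}
Section \ref{sec:red} reduces the upper bounds to two $L^2$ estimates for twisted convolutions. The decomposition is modelled on those in \cite{MS,Ryu}, except that we localize $\la^\theta\cdot z$, with $z$ the horizontal convolution variable, in place of $|\la^\theta|$.

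Section \ref{sec:L2} proves the two estimates. As in \cite{MS,RS23}, we play the skew-symmetry of $J^\theta$ against convexity, and as in \cite{NaT,Kim,RSS} we gain from integration in $t$. The first estimate is a short version of the oscillatory integral bound of \cite{Ryu} that keeps track of all singular values. The second uses the cap decomposition of Seeger, Sogge and Stein \cite{SSS}. Its main new ingredient is an orthogonality in $t$ coming from the curvature of $\Sigma$.

Section \ref{sec:nec} contains the lower bounds and the examples. The passage from $1\le t\le2$ to $t>0$ is given in Appendix \ref{app}.

\subsection*{Notation}
Constants implicit in $\lc$, $\sim$ and $O(\cdot)$ may depend on $G,\La,\Sigma,p$, but not on $\theta$ or on the dyadic parameters. In the presence of a parameter $L\ge1$ and an arbitrarily small $\eps>0$, both $X\lx Y$ and $X=O^*(Y)$ mean $|X|\le C_\eps L^{C\eps}Y$. A quantity is \emph{negligible} if it is $O_{M,\eps}(L^{-M})$ for every $M$. We write $q=p'$.

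\section{Reduction to estimates for twisted convolutions}\label{sec:red}

\subsection{Preliminaries}
Assume $r\ge2$. Then $J^\theta=0$ implies $\la^\theta=0$. The averages therefore do not move the central variables in the subspace $\{\theta:J^\theta=0\}$, and Fubini's theorem allows us to drop these variables. This affects neither $r$, $\kappa$, nor our hypotheses. Since the top singular value of a skew-symmetric matrix is double, we may thus assume
\begin{equation}\label{norm}
|\la^\theta|\lc|\theta|\sim\|J^\theta\|\le s_2(\theta).
\end{equation}
Let $\Pi_0$ be the orthogonal projection onto $\ker J^\theta$, and $\Pi=I-\Pi_0$.

\begin{lem}\label{lem:kappa}
(i) We have $2\le\kappa\le r$, and $\kappa=r$ if and only if \eqref{loj} holds.

(ii) Under (A), let $k$ be the dimension of the common kernel. Then either $r=d-k$, or $r=d-k+1$ and $|\Pi_0\la^\theta|\gc|\la^\theta|$. In both cases $\kappa=r$.
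\end{lem}

\begin{proof}
(i) The lower bound follows from \eqref{norm}, and the upper bound by letting $\theta\to\infty$ along a ray on which $r(\theta)=r$ and $\la^\theta\ne0$. Clearly \eqref{loj} implies $\kappa\ge r$. Conversely, let $\kappa=r$ and $\la^\theta\ne0$. By homogeneity it suffices to check \eqref{loj} when $s_r(\theta)=1$, and then $s_1\cdots s_r\sim\cD(\theta)\gc|\la^\theta|^r$.

(ii) For $\theta\ne0$, the rank $r(\theta)$ is $d-k$ if $\Pi_0\la^\theta=0$ and $d-k+1$ otherwise. If $r=d-k+1$, the linear maps $\theta\mapsto\la^\theta$ and $\theta\mapsto\Pi_0\la^\theta$ have the same kernel, so their sizes are comparable. Finally, with $J=J^\theta$ and $\la=\la^\theta$,
\[
\cD(\theta)^2=\det(I+J^\intercal J)\big(1+\la\cdot(I+J^\intercal J)^{-1}\la\big)
\gc(1+|\theta|)^{2(d-k)}(1+|\Pi_0\la|^2),
\]
which gives $\kappa\ge r$ in both cases.
\end{proof}

Let $N$ be the positively homogeneous function of degree one that equals $1$ on $\Sigma$. Put $Q=N^2/2$ and $n=\nabla N$. By the curvature hypothesis,
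\begin{equation}\label{convex}
(\nabla Q(z+w)-\nabla Q(z))\cdot w\gc|w|^2,\qquad
n(\om)\cdot(\om-\om')\gc|\om-\om'|^2
\end{equation}
for $z,w\in\R^d$ and $\om,\om'\in\Sigma$. By positivity we may replace $\mu$ by the comparable measure $\delta(Q-\frac12)$, whose $t$-dilate is $t^{2-d}\nu_t$ with $\nu_t=\delta(Q-t^2/2)$.

Under the partial Fourier transform $\int f(x,u)e^{i\theta\cdot u}du$, the operator $t^{d-2}A_t$ becomes $T^\theta[e^{it\la^\theta\cdot z}\nu_t]$, where
\[
T^\theta[K]g(x)=\int g(x-z)e^{ix\cdot J^\theta z}K(z)\,dz.
\]

\subsection{The dyadic pieces}
Let $1\le t\le2$. Fix $\chi\in C_c^\infty(\R^d\setminus\{0\})$, nonnegative and equal to $1$ near $\{1\le N\le2\}$, and an even $\beta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. The parameters $\rho,R,H$ range over $1,2,4,\dots$, with $R\ge\rho$. Put $\beta_1=\beta$, and $\beta_\rho=\beta(\cdot/\rho)-\beta(2\,\cdot/\rho)$ for $\rho>1$. Let $b=\beta_R$ if $R>\rho$, and $b=\beta(\cdot/\rho)$ if $R=\rho$. Define
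\begin{align}
\nu_t^\rho(z)&=\frac{\chi(z)}{2\pi}\int\beta_\rho(\sigma)e^{i\sigma(Q(z)-t^2/2)}d\sigma,\notag\\
K_t^\theta(z)&=e^{it\la^\theta\cdot z}\,\nu_t^\rho(z)\,b(\la^\theta\cdot z)\,\beta_H(|\theta|).\label{piece}
\end{align}
Let $K_t=K_t^{\rho,R,H}$ be the Schwartz function on $G$ with partial Fourier transform \eqref{piece}. Then $t^{d-2}A_tf=\sum_{\rho,R,H}f*K_t$. Set
\[
L=\max(\rho,H).
\]
If $K_t^\theta\ne0$, then $\rho+|\theta|\sim L$ and $R\lc\rho+|\la^\theta|\lc L$. Thus $O(\log^2(2L))$ pieces belong to each $L$.

We also divide $\Sigma$ into caps. Let $\{\om_\ga\}$ be a maximal $\rho^{-1/2}$-separated subset of $\Sigma$, and $n_\ga=n(\om_\ga)$. Let $\{\chi_\ga\}$ be a partition of unity, homogeneous of degree zero, with $\chi_\ga$ supported where $|z/N(z)-\om_\ga|\le2\rho^{-1/2}$ and with derivatives of order $j$ bounded by $C_j\rho^{j/2}$ on $\operatorname{supp}\chi$. For a set $\Gamma$ of indices put
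\[
\chi_\Gamma=\sum_{\ga\in\Gamma}\chi_\ga,\qquad |\Gamma|=\rho^{-(d-1)/2}\,\#\Gamma.
\]

Let $B(\theta,\Gamma)$ be the square of the norm of $g\mapsto T^\theta[\chi_\Gamma K_t^\theta]g$ from $L^2(\R^d)$ to $L^2(\R^d\times[1,2])$. We omit $\Gamma$ when it contains all indices. Our proofs use only the supports and derivative bounds of $\beta_\rho$ and $b$, so they apply equally with $\rho^{-1}\sigma\beta_\rho(\sigma)$ in place of $\beta_\rho(\sigma)$, or with $R^{-1}sb(s)$ in place of $b(s)$. We let $B$ stand for the largest of the three resulting quantities.

\begin{prop}\label{prop:one}
We have $B(\theta)\lc\rho^{2-d}\,\cD(\theta/\rho)^{-1}$. This remains true if the factor $\beta_H$ is omitted from \eqref{piece}.
\end{prop}

\begin{prop}\label{prop:two}
Suppose that $\dim\ker J^\theta=k$ for all $\theta\ne0$. Fix $\theta\ne0$ and put
\[
\alpha_\ga=\rho^{-1/2}+\rho/L+|\Pi_0n_\ga|.
\]
If $\alpha\le\alpha_\ga<2\alpha$ for all $\ga\in\Gamma$, then
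\begin{equation}\label{two}
B(\theta,\Gamma)\lx\frac{\rho^{1-k}L^{k-d}}{\alpha^2}\,
\min\Big\{1,\ \frac{\alpha L}R,\ \frac{\alpha\rho}{|\Pi_0\la^\theta|}\Big\}.
\end{equation}
\end{prop}

Note that for nonempty $\Gamma$,
\begin{equation}\label{alpha}
L^{-1/3}\lc\alpha\lc1,\qquad \rho\lc\alpha L.
\end{equation}

\subsection{Proofs of the upper bounds}
\begin{lem}\label{lem:sob}
Let $\Gamma$ be independent of $\theta$, and let $B=\sup_{\theta\ne0}B(\theta,\Gamma)$. For $1<p\le2$,
\[
\Big\|\sup_{1\le t\le2}|f*(\chi_\Gamma K_t)|\Big\|_p\lc\big(R^{q-1}|\Gamma|^{q-2}B\big)^{1/q}\|f\|_p.
\]
\end{lem}

\begin{proof}
For fixed $z$, the function $\theta\mapsto e^{it\theta\cdot\La z}b(\theta\cdot\La z)$ is the Fourier transform of a measure of mass $O(1)$ on the line $\R\La z$. The factor $\beta_H(|\theta|)$ is the Fourier transform of a function with $L^1$ norm $O(1)$. Polar coordinates give $\|\chi_\ga\nu_t^\rho\|_1\lc\rho^{-(d-1)/2}$. Hence $\|\chi_\Gamma K_t\|_{L^1(G)}\lc|\Gamma|$.

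By Plancherel's theorem in $u$ and interpolation, $f\mapsto f*(\chi_\Gamma K_t)$ maps $L^p(G)$ to $L^p(G\times[1,2])$ with norm $\lc|\Gamma|^{1-2/q}B^{1/q}$. The same holds for $R^{-1}\partial_tK_t$, which is a combination of the two modified kernels with bounded coefficients. Now apply $\sup_{[1,2]}|F|\lc\|F\|_p+\|F\|_p^{1/q}\|F'\|_p^{1/p}$.
\end{proof}

\begin{lem}\label{lem:global}
Let $1<p\le2$. Suppose that, for some $\delta>0$, every piece satisfies
\begin{equation}\label{goal}
\Big\|\sup_{1\le t\le2}|f*K_t|\Big\|_p\lc L^{-\delta}\|f\|_p.
\end{equation}
Then $\fM$ is bounded on $L^p(G)$.
\end{lem}

This is proved in Appendix \ref{app}. Since $\fM$ is bounded on $L^\infty$, it remains to verify \eqref{goal} for the claimed exponents $p\le2$.

\begin{proof}[Upper bounds in Theorem \ref{thm:low}, and in Theorem \ref{thm:rest} for $d\ge4$]
Here $d\ge4$. Put $\kappa_0=\min(\kappa,d-2)\ge2$. If $K_t^\theta\ne0$, then \eqref{kappa} and \eqref{norm} give $\cD(\theta/\rho)\gc(R/\rho)^{\kappa_0}$ and $\cD(\theta/\rho)\gc(L/\rho)^2$. By Proposition \ref{prop:one},
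\begin{equation}\label{lowB}
B\lc\rho^{\kappa_0+2-d}R^{-\kappa_0}\le R^{-\kappa_0},\qquad B\lc\rho^{4-d}L^{-2}\le L^{-2}.
\end{equation}
Let $2\le q<\kappa_0+1$ and $\vartheta=(q-1)/\kappa_0<1$. Then
\[
R^{q-1}B=(R^{\kappa_0}B)^\vartheta B^{1-\vartheta}\lc L^{-2(1-\vartheta)},
\]
and Lemma \ref{lem:sob} gives \eqref{goal}.

For the endpoint let $\kappa<d-2$; by scaling we may take $I=[1,2]$. Omit the factor $\beta_H$, and sum the pieces with a given $R$ over $\rho\le R$. With $\nu_t^{\le R}=\sum_{\rho\le R}\nu_t^\rho$, the resulting kernel is
\[
e^{it\la^\theta\cdot z}\big[\nu_t^{\le R}(z)\beta(\la^\theta\cdot z/R)-\nu_t^{\le R/2}(z)\beta(2\la^\theta\cdot z/R)\big].
\]
As in Lemma \ref{lem:sob}, its maximal operator $M_R$ has norm $O(R)$ on $L^1$. The square root of the first bound in \eqref{lowB} is summable in $\rho$, so $M_R$ has norm $O(R^{(1-\kappa)/2})$ on $L^2$. By Bourgain's interpolation argument \cite{Bo}, these two bounds imply that $\sum_RM_R$ is of restricted weak type at $p=\frac{\kappa+1}\kappa$.
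\end{proof}

\begin{proof}[Upper bound in Theorem \ref{thm:high}]
First assume (A). If $r\le d-2$, apply Lemma \ref{lem:kappa} and Theorem \ref{thm:low}. Otherwise $k\le2$, and $|\Pi_0\la^\theta|\gc|\la^\theta|$ if $k=2$. The sets $\Gamma_\alpha=\{\ga:\alpha\le\alpha_\ga<2\alpha\}$, with $\alpha$ dyadic, do not depend on $\theta$. Their caps lie in $\{\om:|\Pi_0n(\om)|\lc\alpha\}$. Since the Gauss map is a diffeomorphism, $|\Gamma_\alpha|\lc\alpha^k$. We claim that
\[
B(\theta,\Gamma_\alpha)\lx L^{2-d}R^{-1}\alpha^{-k}.
\]
For $k=0,1$, use the second term of the minimum in \eqref{two}, together with \eqref{alpha}. For $k=2$, use the first term if $R=\rho$. If $R>\rho$, use the third, noting that $|\Pi_0\la^\theta|\gc R$ unless $K_t^\theta=0$.

Consequently, for $2\le q<d$,
\[
R^{q-1}|\Gamma_\alpha|^{q-2}B\lx L^{q-d}\alpha^{k(q-3)}\lc L^{(q-d)/3}.
\]
The last step is trivial for $q\ge3$, and for $q<3$ it follows from $\alpha\gc L^{-1/3}$, $k\le2$ and $d\ge3$. Applying Lemma \ref{lem:sob} and summing over the $O(\log 2L)$ values of $\alpha$, we obtain \eqref{goal}.

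Now assume (B). Then $\dim\ker J^\theta\le1$, so for even $d$ we are in case (A). For odd $d$ we have $k=1$ and $|\Pi_0\la^\theta|\ge s_d(\theta)\gc|\theta|$. If $H>\rho$, the third term in \eqref{two} gives $B(\theta,\Gamma_\alpha)\lx L^{1-d}$. If $H\le\rho$, then $\alpha\sim1$ and the first term gives the same. Summing in $\alpha$ for each fixed $\theta$ yields $B(\theta)\lx L^{1-d}$. Hence $R^{q-1}B\lx L^{q-d}$, and \eqref{goal} holds for $2\le q<d$.
\end{proof}

\begin{proof}[Upper bound in Theorem \ref{thm:rest} for $d=3$]
Here $k=1$ by \eqref{norm}. The second term in \eqref{two} and \eqref{alpha} give $B(\theta)\lx L^{-2/3}R^{-1}$, after summation in $\alpha$. Thus $R^{q-1}B\lx L^{q-8/3}$, and \eqref{goal} holds for $2\le q<\frac83$.
\end{proof}

\section{Proofs of the $L^2$ estimates}\label{sec:L2}
Fix $\theta$ and drop it from the notation. The kernels of $T[K]T[K']^*$ and $T[K]^*T[K']$ have absolute values $|I_+(x'-x)|$ and $|I_-(y-y')|$ respectively, where
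\[
I_\pm(w)=\int K(z)\overline{K'(z+w)}\,e^{\pm iz\cdot Jw}dz.
\]
By Schur's test,
\begin{equation}\label{schur}
\|T[K]T[K']^*\|\le\|I_+\|_1,\qquad\|T[K]^*T[K']\|\le\|I_-\|_1.
\end{equation}
Multiplying $K$ by a character conjugates $T[K]$ by a modulation. Since $\|\widehat b\|_1\lc1$, the factor $b(\la\cdot z)$ may therefore be removed from \eqref{piece} at the cost of a constant. So may $\beta_H$.

\subsection{Proof of Proposition \ref{prop:one}}
Fix $\sigma$ and let $U_t=T[\chi e^{i\sigma Q}e^{it\la\cdot z}]$. Choose $\psi\in C_c^\infty(\R)$ with $\psi\ge\mathbf 1_{[1,2]}$. The kernel of $\int\psi(t)U_t^*U_t\,dt$ has absolute value
\[
|\widehat\psi(\la\cdot w)|\,\Big|\int\chi(z)\chi(z+w)e^{i\Psi(z)}dz\Big|,\qquad
\Psi(z)=\sigma\big(Q(z+w)-Q(z)\big)+z\cdot Jw,
\]
with $w=y-y'$, and it vanishes unless $|w|\lc1$.

Since $w\cdot Jw=0$, \eqref{convex} gives $|\nabla\Psi|\gc|\sigma||w|$. Also $|\nabla\Psi|\ge|Jw|-C|\sigma||w|$. Hence $|\nabla\Psi|\gc|\sigma||w|+|Jw|$, while all higher derivatives of $\Psi$ are $O(|\sigma||w|)$ on the support. Integration by parts and Schur's test give
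\[
\Big\|\int\psi(t)U_t^*U_t\,dt\Big\|\lc\int\big(1+(1+|\sigma|)|w|+|Sw|\big)^{-d-1}dw\sim\prod_{i=1}^d(1+|\sigma|+s_i)^{-1}.
\]
On the support of $\beta_\rho$ the product is comparable to $\rho^{-d}\cD(\theta/\rho)^{-1}$. Minkowski's inequality in $\sigma$ contributes a factor $\rho$ to the norm, and the proposition follows. \qed

\subsection{A single cap}
We begin the proof of Proposition \ref{prop:two}. If $\rho>1$, split $\beta_\rho$ into its parts on $\pm\sigma>0$. We treat $\sigma>0$; the other case differs only by replacing the segments $\ell_\ga$ below with $-\ell_\ga$.

Before removing the factor $b(\la\cdot z)$, discard those $\ga$ for which $\chi\chi_\ga\, b(\la\cdot z)$ vanishes identically. The remaining indices satisfy
\begin{equation}\label{kept}
R\lc|\la\cdot\om_\ga|+\alpha L,
\end{equation}
because $|\la|\rho^{-1/2}+\rho\lc\alpha L$. Put
\[
\nu_{t,\ga}=\chi_\ga\nu_t^\rho,\qquad T_{t,\ga}=T[e^{it\la\cdot z}\nu_{t,\ga}].
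\]
Let $D=D_\ga$ be the symmetric matrix with eigenvalue $\rho^{-1}$ on $\R n_\ga$ and $\rho^{-1/2}$ on $n_\ga^\perp$. Let $\ell_\ga=\{\sigma n_\ga:c_0\rho\le\sigma\le C_0\rho\}$, with $c_0>0$ small and $C_0$ large.

\begin{lem}\label{lem:cap}
We have $\nu_{t,\ga}(t\om_\ga+Dy)=\rho\,\Phi(y)$, where $\Phi$ stays in a bounded subset of the Schwartz class. Moreover, for every $M$,
\[
|\widehat{\nu_{t,\ga}}(\eta)|\lc_M\rho\,\big(1+\rho^{-1/2}\operatorname{dist}(\eta,\ell_\ga)\big)^{-M}.
\]
\end{lem}

\begin{proof}
Write $z=t\om_\ga+Dy$ and $F(y)=\rho(Q(z)-t^2/2)$. Then $\Phi(y)=\chi(z)\chi_\ga(z)h(F(y))$, with $h$ a fixed Schwartz function. On the support,
\[
|z-t\om_\ga|\lc\rho^{-1/2}+|F|/\rho,\qquad|n_\ga\cdot(z-t\om_\ga)|\lc(1+|F|)/\rho,
\]
so $|y|\lc1+|F(y)|$. There we also have
\begin{equation}\label{grad}
\nabla Q(z)=N(z)n_\ga+O(\rho^{-1/2}).
\end{equation}
Hence all $y$-derivatives of $F$ of positive order are bounded, as are those of the cutoffs. This proves the first claim.

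The second claim is immediate for $\rho=1$. For $\rho>1$ fix $\sigma$, and let $E=\operatorname{dist}(\eta,\ell_\ga)\ge C\rho^{1/2}$. By \eqref{grad}, the phase $\sigma Q(z)-\eta\cdot z$ has gradient $\gc E$. Its higher derivatives are $O(\rho)$, so each integration by parts in $z$ gains $\rho^{1/2}/E$.
\end{proof}

\begin{lem}\label{lem:single}
We have $\|T_{t,\ga}\|^2\lc\rho^{1-k}L^{k-d}\alpha_\ga^{-2}$.
\end{lem}

\begin{proof}
Apply \eqref{schur} and rescale $z$ and $w$ by $D$. Since $DJD$ is skew-symmetric, $|w|+|DJDw|\sim|(I+DJD)w|$. Thus Lemma \ref{lem:cap} gives
\[
\|T_{t,\ga}\|^2\lc\rho^2(\det D)^2\int(1+|w|+|DJDw|)^{-d-1}dw\sim\frac{\rho^2}{\det(D^{-2}+J)}.
\]
With $e=n_\ga/|n_\ga|$ we have $D^{-2}=\rho I+(\rho^2-\rho)ee^\intercal$. Therefore
\[
\det(D^{-2}+J)=\det(\rho I+J)\Big(1+(\rho^2-\rho)\rho\;e\cdot(\rho^2I+J^\intercal J)^{-1}e\Big).
\]
By compactness and constancy of the rank, the nonzero singular values of $J$ are comparable to $|\theta|$. Hence the first factor is comparable to $\rho^kL^{d-k}$, and the second to $1+\rho(|\Pi_0e|^2+\rho^2L^{-2})\sim\rho\alpha_\ga^2$.
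\end{proof}

\subsection{Orthogonality at a fixed time}
Define
\[
Z_{t,\ga}=\{z:|D_\ga^{-1}(z-t\om_\ga)|\le L^\eps\},\qquad
E_\ga=\{\eta:\operatorname{dist}(\eta,\ell_\ga)\le L^\eps\rho^{1/2}\}.
\]
By Lemma \ref{lem:cap}, the $L^1$ masses of $\nu_{t,\ga}$ outside $Z_{t,\ga}$ and of $\widehat{\nu_{t,\ga}}$ outside $E_\ga$ are negligible. For the pair $T_{t,\ga}$, $T_{t',\ga'}$,
\[
|I_\pm(w)|=\Big|\int\nu_{t,\ga}(z)\overline{\nu_{t',\ga'}(z+w)}\,e^{iz\cdot((t-t')\la\pm Jw)}dz\Big|.
\]
This vanishes unless $|w|\lc1$. It is negligible unless $w\in Z_{t',\ga'}-Z_{t,\ga}$ and, by Plancherel's theorem, $(t-t')\la\pm Jw\in E_{\ga'}-E_\ga$. Consequently $\|I_\pm\|_1$ is negligible unless
\begin{equation}\label{meet}
\eta+t\la\mp Jz=\eta'+t'\la\mp Jz'
\end{equation}
for some $z\in Z_{t,\ga}$, $z'\in Z_{t',\ga'}$, $\eta\in E_\ga$ and $\eta'\in E_{\ga'}$.

Write $\Delta=|\om_\ga-\om_{\ga'}|$. If $t=t'$, then \eqref{meet} and skew-symmetry give $(\eta-\eta')\cdot(z-z')=0$. On the other hand, \eqref{convex} and $|n_\ga-n_{\ga'}|\lc\Delta$ give
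\[
n_\ga\cdot(z-z')\ge c\Delta^2-O^*(\rho^{-1}+\rho^{-1/2}\Delta).
\]
Thus $\eta\cdot(z-z')\ge c\rho\Delta^2-O^*(1+\rho^{1/2}\Delta)$, and the same bound holds for $\eta'\cdot(z'-z)$. Adding the two, we find $\Delta\lx\rho^{-1/2}$. So each $\ga$ interacts with only $O^*(1)$ others. By the Cotlar--Stein lemma and Lemma \ref{lem:single}, for any $\Gamma'\subset\Gamma$,
\begin{equation}\label{fixed}
\Big\|\sum_{\ga\in\Gamma'}T_{t,\ga}\Big\|^2\lx\rho^{1-k}L^{k-d}\alpha^{-2}.
\end{equation}

\subsection{Orthogonality in time}
\begin{lem}\label{lem:time}
The set $\Gamma$ splits into two classes with the following property. If $\ga,\ga'$ are in the same class and \eqref{meet} holds with the upper sign, then
\[
|t-t'|\,|\Pi_0\la|\lx\alpha\rho,\qquad|t-t'|\,R\lx\alpha L.
\]
\end{lem}

\begin{proof}
For the first bound apply $\Pi_0$ to \eqref{meet}, and note that $|\Pi_0\eta|+|\Pi_0\eta'|\lx\alpha\rho$. The second is trivial if $H\le\rho$, since then $\alpha\sim1$. So let $L=H>\rho$. The restriction of $J$ to its range has a skew-symmetric inverse $J^{-1}$ of norm $O(1/L)$. Put
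\[
a=-J^{-1}\Pi\la=O(1),\qquad v_\ga=\Pi(\om_\ga+a),\qquad\phi_\ga=n_\ga\cdot v_\ga.
\]
The two classes are $\{\phi_\ga\ge0\}$ and $\{\phi_\ga<0\}$.

Let $\zeta=t^{-1}(z-J^{-1}\Pi\eta)$, and define $\zeta'$ in the same way from $t',z',\eta'$. Applying $-J^{-1}\Pi$ to \eqref{meet} gives $t\Pi(\zeta+a)=t'\Pi(\zeta'+a)$, that is,
\begin{equation}\label{key}
t'\,\Pi(\zeta-\zeta')=(t'-t)\,\Pi(\zeta+a).
\end{equation}
We have $\eta=\sigma n_\ga+O^*(\rho^{1/2})$ with $|\sigma|\lc\rho$, and $n_\ga\cdot J^{-1}\Pi n_\ga=0$. Hence
\begin{equation}\label{plate}
\begin{aligned}
|\zeta-\om_\ga|&\lx\rho^{-1/2}+\rho/L\lc\alpha,\\
|n_\ga\cdot(\zeta-\om_\ga)|&\lx\rho^{-1}+\rho^{1/2}/L\lc\alpha^2,
\end{aligned}
\end{equation}
and likewise for $\zeta'$ and $\ga'$.

Take the scalar product of \eqref{key} with $n_\ga$, using that $n_\ga\cdot\Pi y=n_\ga\cdot y+O(\alpha|y|)$ for every $y$. By \eqref{plate}, the right side becomes $(t'-t)\phi_\ga+O^*(\alpha^2)$, and the left side becomes
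\[
t'\,n_\ga\cdot(\om_\ga-\om_{\ga'})+O^*(\alpha^2+\alpha\Delta).
\]
By \eqref{convex},
\[
(t'-t)\phi_\ga\ge c\Delta^2-O^*(\alpha^2+\alpha\Delta).
\]
By symmetry, $(t-t')\phi_{\ga'}$ has the same lower bound. Since $\ga$ and $\ga'$ are in the same class, one of these two products is nonpositive. Therefore $\Delta\lx\alpha$. Inserting this in \eqref{key} and using \eqref{plate} again, we obtain $|t-t'||v_\ga|\lx\alpha$.

Finally, $Jv_\ga=J\om_\ga-\Pi\la$, so $\la\cdot\om_\ga=(\Pi_0\la-Jv_\ga)\cdot\om_\ga$. Hence
\[
|t-t'|\,|\la\cdot\om_\ga|\lc|t-t'|\,(|\Pi_0\la|+L|v_\ga|)\lx\alpha L.
\]
The second bound now follows from \eqref{kept}.
\end{proof}

To finish the proof of Proposition \ref{prop:two}, let $V_t$ be the sum of the $T_{t,\ga}$ over one class, and let $\tau$ be the minimum in \eqref{two}. There are $O(L^d)$ caps, so by Lemma \ref{lem:time} the norm $\|V_tV_{t'}^*\|$ is negligible unless $|t-t'|\lx\tau$. By Schur's test in $t$, the squared norm of $g\mapsto V_tg$ from $L^2(\R^d)$ to $L^2(\R^d\times[1,2])$ is at most $\sup_t\int_1^2\|V_tV_{t'}^*\|\,dt'$. Now \eqref{fixed} gives \eqref{two}. \qed

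\section{Lower bounds and examples}\label{sec:nec}

\subsection{Necessity}
The condition $p>\frac d{d-1}$ comes from Stein's example \cite{St}. Let $f(y,v)=|y|^{1-d}(\log\frac1{|y|})^{-1}$ on $\{|y|\le\frac12,\ |v|\le C\}$, with $C$ large, and $f=0$ elsewhere. Then $f\in L^p$ for $p\le\frac d{d-1}$, whereas $A_{N(x)}f(x,u)=\infty$ for $1\le N(x)\le2$ and $|u|\le1$. With Theorem \ref{thm:known}(i), this proves the necessity in Theorem \ref{thm:high}.

By \eqref{kappa}, the next proposition shows that $L^p$ boundedness forces $\kappa(p-1)\ge1$. This completes the proofs of Theorems \ref{thm:low} and \ref{thm:rest}. The test function is a variant of those in \cite{RS26,Ryu}.

\begin{prop}
For $1\le p<\infty$ and every $\theta$ with $\la^\theta\ne0$,
\[
\|\fM_{[1,2]}\|_{L^p\to L^p}^p\gc|\la^\theta|\,\cD(\theta)^{1-p}.
\]
\end{prop}

\begin{proof}
Drop the superscript $\theta$. Choose $c_1>0$, independent of $\theta$, so that $\Sigma'=\{\om\in\Sigma:\la\cdot\om\ge2c_1|\la|\}$ has measure $\gc1$. For a large constant $C_1$ let
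\[
W=\{y:|y|\le c_1,\ |Sy|\le1\},\qquad X=\{x:|x|\le C_1,\ \la\cdot x\ge c_1|\la|\},
\]
so that $|W|\sim\cD(\theta)^{-1}$. Put $h(x,t)=\mu\{\om:x-t\om\in W\}$. For $1\le t\le2$ we have $W+t\Sigma'\subset X$. Thus $\int_Xh\,dx\gc|W|$, and H\"older's inequality gives $\int_Xh^p\,dx\gc|W|^p$.

Let $f$ be the indicator function of the set where $y\in W$, $|\theta\cdot v|\le C_2$, and the component of $v$ orthogonal to $\theta$ has length at most $C_2$. Then $\|f\|_p^p\sim|W|/|\theta|$. For $x\in X$ and $1\le t\le2$, consider
\[
u=u'+t(\la\cdot x)\theta/|\theta|^2,\qquad u'\perp\theta,\quad|u'|\le1.
\]
If $y=x-t\om\in W$, then
\[
\theta\cdot(u-t^2\La\om-tx^\intercal\vec J\om)=t\la\cdot y+x\cdot Jy=O(1).
\]
So $A_tf(x,u)\ge h(x,t)$ if $C_2$ is large. Since $du=|\theta|^{-1}(\la\cdot x)\,dt\,du'$, we get $\|\fM_{[1,2]}f\|_p^p\gc|\la||\theta|^{-1}|W|^p$, as required.
\end{proof}

\subsection{Examples with $\kappa<r$}
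Let $m\ge3$ and $d\ge m+3$. On $\R^d=\R^2\times\R^m\times\R^{d-m-2}$ define
\[
Y=\begin{pmatrix}\theta_1&\theta_2&\cdots&\theta_{m-1}&\theta_m\\ \theta_2&\theta_3&\cdots&\theta_m&0\end{pmatrix},\quad
J^\theta=\begin{pmatrix}0&Y&0\\-Y^\intercal&0&0\\0&0&0\end{pmatrix},\quad\la^\theta=\theta_2e_d.
\]

\begin{prop}
For these data $r=5$ and $\kappa=\frac{3m-1}{m-1}$. Hence $\fM$ is bounded for $p>\frac{4m-2}{3m-1}$ and unbounded for $p<\frac{4m-2}{3m-1}$.
\end{prop}

\begin{proof}
Put $\theta_{m+1}=0$. If $\theta_2\ne0$ and $\theta_j$ is the last nonzero coordinate, then columns $j-1$ and $j$ of $Y$ have determinant $-\theta_j^2\ne0$. Thus $r=5$.

Let $|\theta_2|=s\ge1$, and let $P$ be the largest absolute value of an entry or a $2\times2$ minor of $Y$. Then
\[
\cD(\theta)=(1+s^2)^{1/2}\det(I+YY^\intercal)\sim sP^2.
\]
The minors $\theta_1\theta_{j+1}-\theta_2\theta_j$ show that $s|\theta_j|\le P(1+|\theta_{j+1}|)$ for $2\le j\le m$. Since $P\ge s$, this gives $1+|\theta_j|\le(2P/s)(1+|\theta_{j+1}|)$. Iterating, $s\le(2P/s)^{m-1}$, so $P\gc s^{m/(m-1)}$.

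This bound is attained for $\theta_j=\tau^{m+1-j}$ with $\tau\ge1$, where $s=\tau^{m-1}$ and $P=\tau^m$. Therefore $\kappa=1+\frac{2m}{m-1}\le4\le d-2$, and Theorem \ref{thm:low} applies.
\end{proof}

Multiplying $\La$ by a nonzero constant changes neither $r$ nor $\kappa$ here. The case $m=3$, $d=6$ therefore proves Remark (c).

\appendix
\section{Passage to the global operator}\label{app}
We prove Lemma \ref{lem:global} by the bootstrapping method of Nagel, Stein and Wainger \cite{NSW}; compare Carbery \cite{Ca}.

By \eqref{norm} the group is stratified. Let $\cL$ be its left-invariant sub-Laplacian and $M_{HL}$ its Hardy--Littlewood maximal operator. We use the following standard facts \cite{Hu,FS,Ch}. For $\psi\in C_c^\infty(\R)$, the operator $\psi(\cL)$ is a right convolution with a Schwartz function, and $\sup_j|\psi(4^{-j}\cL)f|\lc M_{HL}f$. If $\psi$ vanishes near $0$, then the square function $(\sum_j|\psi(4^{-j}\cL)f|^2)^{1/2}$ is bounded on $L^p$ for $1<p<\infty$.

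Choose $\varphi\in C_c^\infty(\R)$ and $\psi\in C_c^\infty(0,\infty)$ with $\varphi(s)+\sum_{j\ge1}\psi(4^{-j}s)^2=1$ for $s\ge0$. Put $P_j=\psi(4^{-j}\cL)$ and $\fM_n=\fM_{[2^n,2^{n+1}]}$. By \eqref{goal}, $\fM_0$ is bounded on $L^p$.

Write $P_j=4^{-j}\cL\widetilde P_j$, with $\widetilde P_j$ uniformly bounded on $L^p$. We have $(\cL g)*K_t=g*\widetilde\cL K_t$, where $\widetilde\cL$ is the right-invariant sub-Laplacian. Each Schwartz seminorm of $K_t$ is bounded by a power of $L$, uniformly in $t$, so
\[
\Big\|\sup_{1\le t\le2}|(P_jf)*K_t|\Big\|_p\lc\min(L^{-\delta},4^{-j}L^C)\|f\|_p.
\]
Summing over the pieces and rescaling, we find $\delta'>0$ such that
\begin{equation}\label{decay}
\|\fM_nP_{j-n}\|_{L^p\to L^p}\lc2^{-\delta'j},\qquad j\ge1,\ n\in\mathbb Z.
\end{equation}

Restrict $n$ to a finite set, and let $\mathcal N<\infty$ be the $L^p$ norm of $\sup_n\fM_n$. Consider the map $(g_n)\mapsto(\fM_nP_{j-n}g_n)$. On $L^p(\ell^p)$ its norm is $O(2^{-\delta'j})$, by \eqref{decay}. On $L^p(\ell^\infty)$ its norm is $O(\mathcal N)$, because the averages are positive and $|P_{j-n}g_n|\lc M_{HL}(\sup_i|g_i|)$. After linearizing the suprema in $t$, interpolation bounds its norm on $L^p(\ell^2)$ by $C2^{-\delta'jp/2}\mathcal N^{1-p/2}$.

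Now decompose $f=\varphi(4^n\cL)f+\sum_{j\ge1}P_{j-n}^2f$. The first term satisfies $\fM_n\varphi(4^n\cL)f\lc M_{HL}f$. For the others, take $g_n=P_{j-n}f$ and use the square function estimate. Summing in $j$ gives
\[
\mathcal N\lc1+\mathcal N^{1-p/2}.
\]
Hence $\mathcal N\lc1$, uniformly in the finite set, and $\fM$ is bounded on $L^p$. \qed

\end{document}
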